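\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{sats}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{kor}{Corollary}
\newtheorem{Rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cG}{{\cal G}}
\newcommand{\LL}{\mathbb L}
\newcommand{\WW}{\mathbb W}
\newcommand{\lD}{\lambda_{\cal D}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Sharp weight intervals in the Dirichlet problem\\
for parabolic equations with\\ measurable in time coefficients in a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which power weights give coercive $L_{p,q}$-estimates in a wedge for all parabolic operators with coefficients measurable in $t$ and a given ellipticity constant $\nu$. For convex wedges with an axis, including all convex dihedral angles and all convex circular cones, we find this set exactly: it is determined by one explicit constant matrix. For $\nu$ close to $1$ constant matrices are extremal in every convex wedge and every dihedral angle. For re-entrant angles and small $\nu$ this fails. There we find the sharp asymptotics of the end-points. We also prove solvability in an interval independent of $\nu$, although the interval of Kozlov and Nazarov can be arbitrarily short.
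\end{abstract}

\section{Introduction}

Let $K$ be an open cone in $\R^m$, $2\le m\le n$, such that $\omega=K\cap\mathbb S^{m-1}$ is a ${\cal C}^{1,1}$ domain and $\overline\omega\ne\mathbb S^{m-1}$. In the wedge $\cK=K\times\R^{n-m}$, with points $x=(x',x'')$, consider the problem
\begin{equation}\label{D}
\cL u\equiv\partial_tu-A_{ij}(t)D_iD_ju=f\ \ \mbox{in}\ \ \cK\times\R;\qquad u=0\ \ \mbox{on}\ \ \partial\cK\times\R .
\end{equation}
The matrix $A$ belongs to the class $\mathfrak A_\nu$ of measurable symmetric matrix functions with $\nu I\le A(t)\le\nu^{-1}I$, where $0<\nu\le1$.

Fix $1<p,q<\infty$, and let $\LL$ be either $L_{p,q}=L_q(\R;L_p(\cK))$ or $\widetilde L_{p,q}=L_p(\cK;L_q(\R))$. All results below hold for both choices. The space $\LL_\mu$ has the norm $\|f\|_\mu=\||x'|^\mu f\|_{\LL}$. The space $\WW_\mu$ consists of functions vanishing on $\partial\cK\times\R$ for which
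$$\|u\|_{\WW_\mu}=\|\partial_tu\|_\mu+\|D(Du)\|_\mu+\|u\|_{\mu-2}<\infty .$$
We call $\mu$ {\it admissible} for $\cL$ if $\cL:\WW_\mu\to\LL_\mu$ is an isomorphism.

Weighted estimates in a half-space are due to Krylov \cite{Kr} and to Kozlov and Nazarov \cite{KN0}. The heat equation in a wedge was treated in \cite{Sol}, \cite{Na}; see also \cite{CLW}. Its admissible weights are governed by $\lD(K)$, the degree of the positive homogeneous harmonic function $\Psi$ in $K$ which vanishes on $\partial K$.

For time-dependent coefficients, Kozlov and Nazarov \cite{KN} introduced the critical exponent $\lambda_c^+$. It is the supremum of those $\lambda$ for which
$$|u(x;t)|\le C\,(|x'|/R)^\lambda\sup_{{\cal Q}_{3R/4}}|u|\qquad\mbox{in}\quad{\cal Q}_{R/2}$$
for all $R$, $t_0$ and all weak solutions of $\cL u=0$ in ${\cal Q}_R=\{x\in\cK:|x'|,|x''|<R\}\times(t_0-R^2,t_0]$ vanishing on $\partial\cK$. The exponent $\lambda_c^-$ corresponds in the same way to $A(-t)$.

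\begin{prop}[{\cite[Theorems 1, 2, 4--6]{KN}}]\label{KNprop}
We have $\lambda_c^\pm>0$, and $\lambda_c^\pm=\lD(K)$ for the heat operator. Every $\mu$ with
\begin{equation}\label{KNint}
2-\frac mp-\lambda_c^+<\mu<m-\frac mp+\lambda_c^-
\end{equation}
is admissible, and $\cL^{-1}$ is the integral operator $\cG$ whose kernel is the Green function of {\rm(\ref{D})}.
\end{prop}

Kim, Lee and Seo \cite{KLS2}, \cite{KLS3} added weights at the lateral boundary and estimated the Green function in polyhedra, in terms of the same exponents. For general $A(t)$ only lower bounds for $\lambda_c^\pm$ seem to be available. Barriers give $\lambda_c^\pm>1$ in acute cones \cite{KN}; see \cite{Seo} for a solvability theory based on barriers, and \cite{Le} for the homogeneous solutions of Pucci's equations in plane angles. The energy bound of \cite{KN} was sharpened in \cite{KLS1} to $\lambda_c^\pm\ge\nu\lD-(1-\nu)\frac{m-2}2$.

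Our aim is to find the set
$$\mathfrak M_\nu=\{\mu:\ \mu\mbox{ is admissible for every }A\in\mathfrak A_\nu\}.$$
The natural candidate is given by the worst constant symmetric $m\times m$ matrix:
$$\lambda_\nu=\min_{\nu I\le B\le\nu^{-1}I}\lD(B^{-1/2}K).$$

We say that $K$ {\it has an axis} if the vectors fixed by all orthogonal symmetries of $K$ form a line. Examples are plane angles, circular and elliptic cones, and right cones over centrally symmetric bodies. We take this line as the $x_m$-axis, write $x'=(\hat x,x_m)$ and put
$$K_\nu=\{(\nu^{-1}\hat x,x_m):x'\in K\}.$$
We call $K$ {\it non-degenerate} if the gradient of the function $B\mapsto\lD(B^{-1/2}K)$ at $B=I$ is an invertible matrix.

\begin{sats}\label{main}
The set $\mathfrak M_\nu$ coincides with the interval
\begin{equation}\label{int}
2-\frac mp-\lambda_\nu<\mu<m-\frac mp+\lambda_\nu
\end{equation}
in each of the following cases.\medskip

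{\bf 1}. $K$ is convex and has an axis, and $\nu\in(0,1]$ is arbitrary. In this case $\lambda_\nu=\lD(K_\nu)$.\medskip

{\bf 2}. $K$ is non-degenerate and $\nu\ge\nu_0$, for a certain $\nu_0=\nu_0(K)<1$. All convex cones and all plane angles, other than a half-space, are non-degenerate.\medskip

In both cases $\min\limits_{A\in\mathfrak A_\nu}\lambda_c^\pm=\lambda_\nu$.
\end{sats}

For a plane angle of opening $\theta$ we have $\lambda_\nu=\pi/\theta_\nu$, where $\theta_\nu$ is the largest opening of $B^{-1/2}K$:
$$\theta_\nu=\begin{cases}2\arctan\big(\nu^{-1}\tan\frac\theta2\big),&\theta\le\pi;\\[2pt]
2\pi-2\arctan\big(\nu\tan(\pi-\frac\theta2)\big),&\theta>\pi.\end{cases}$$
For example, if $\theta=\pi/2$ and $\nu=1/\sqrt3$, then $\lambda_\nu=3/2$. The bounds of \cite{KLS1} and \cite{KN} give about $1.15$ and $1.26$.

For re-entrant angles $\lambda_\nu>\frac12$ for all $\nu$. The next theorem shows that (\ref{int}) is then not always the answer, and that the true interval can be much longer than (\ref{KNint}).

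\begin{sats}\label{main2}
Let $m=2$ and $\pi<\theta<2\pi$. Then $\mathfrak M_\nu$ is an interval. Denote its end-points by $2-\frac2p-\lambda_*^+$ and $2-\frac2p+\lambda_*^-$, and put
$$q^+=q,\qquad q^-=\frac q{q-1},\qquad\ell^\pm=\frac2{q^\pm}+\frac1{\log_2(2/\nu)}.$$

{\bf 1}. $\lambda_*^\pm\ge\min\{1/q^\pm,\,1/73\}$ for all $\nu$ and $\theta$.\medskip

{\bf 2}. $C(\theta)^{-1}\ell^\pm\le\lambda_*^\pm\le C(\theta)\,\ell^\pm$. Moreover, for fixed $\theta$ and either sign, $\lambda_*^\pm/\ell^\pm\to1$ as $\ell^\pm\to0$.\medskip

{\bf 3}. $\inf\limits_{A\in\mathfrak A_\nu}\lambda_c^\pm=\dfrac{1+o(1)}{\log_2(1/\nu)}$ as $\nu\to0$, and one family of operators realizes this asymptotics for both signs.
\end{sats}

We do not know whether (\ref{int}) is the answer for all $\nu$ in a convex cone without an axis. We also have no closed formula for $\lambda_*^\pm$ at intermediate values of $\nu$.\medskip

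The plan is as follows. In Section \ref{S2} we estimate the probability that the diffusion attached to $\cL$ stays in the wedge. Section \ref{S3} converts these bounds into estimates of the Green function and into solvability. Necessary conditions are obtained in Section \ref{S4}, and the two theorems are proved in Section \ref{S5}. The Appendix contains an auxiliary inequality.

We write $A'$ for the upper left $m\times m$ block of $A$, and $p'$, $q'$ for conjugate exponents. Symmetric matrices are ordered as quadratic forms, and $|V|^2=\tr V^2$. We put $d_+=\max\{d,0\}$ and $\mu_0=2-\frac mp$; by Proposition \ref{KNprop}, $\mu_0$ is always admissible. The letters $C,c,\sigma$ denote positive constants, which may depend on $\nu$ unless stated otherwise.

\section{Survival exponents}\label{S2}

Fix $t$. Let $X_h=(X'_h,X''_h)$, $h\ge0$, be the continuous centered Gaussian process in $\R^n$ with independent increments and covariance $2\int_{t-h}^tA(s)\,ds$. Put
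$$P^+(t;r,R)=\sup_{|x'|\le r}{\bf P}\{x'+X'_h\in K\ \mbox{ for }0\le h\le R^2\}.$$
The function $P^-$ is defined in the same way with the covariance $2\int_t^{t+h}A(s)\,ds$. Both functions are lower semicontinuous in $t$. Since $\mathfrak A_\nu$ is invariant under time reversal, we give the proofs for $P^+$ only.

We call $\lambda>0$ a {\it $q$-exponent} of $P^\pm$ if, for all bounded intervals $J$ and all integers $d\ge0$,
\begin{equation}\label{qexp}
\frac1{|J|}\int_J\ \sup_{k\in\mathbb Z:\ 4^k\le|J|}P^\pm(t;2^{k-d},2^k)^q\,dt\le C\,2^{-dq\lambda}.
\end{equation}
By H\"older's inequality this property persists when $q$ decreases.

\begin{lem}\label{L1}
Suppose that
\begin{equation}\label{point}
P^\pm(t;r,R)\le C\,(r/R)^\gamma\qquad\mbox{for all $t$ and $r\le R$}.
\end{equation}
Then $\gamma$ is a $q$-exponent for every $q$, and $\lambda_c^\pm\ge\gamma$.
\end{lem}

\begin{proof}
The first claim is obvious. A solution $u$ from the definition of $\lambda_c^+$ is smooth in $x$ and locally Lipschitz in $t$ inside the wedge, and is continuous up to $\partial\cK$; see \cite[Sect.~2 and 3.1]{KN}. Let $(x;t)\in{\cal Q}_{R/2}$ and $\varepsilon\le\frac14$. Stop the martingale $u(x+X_h;t-h)$ when $x+X_h\in\partial\cK$, or $|X_h|=R/4$, or $h=\varepsilon^2R^2$. This gives
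$$|u(x;t)|\le\big(P^+(t;|x'|,\varepsilon R)+Ce^{-c/\varepsilon^2}\big)\sup_{{\cal Q}_{3R/4}}|u|.$$
For small $|x'|/R$ it remains to take $\varepsilon=1/\log(R/|x'|)$.
\end{proof}

We use two classical facts. By Pr\'ekopa's theorem \cite{Pr}, the Gaussian measure of a translate of a convex set is a log-concave function of the translation. By \cite{DB}, \cite{BS}, the standard Brownian motion $W$ in $\R^m$ satisfies, for $x'\in K$,
\begin{equation}\label{DB}
\lim_{T\to\infty}T^{\lD(K)/2}\,{\bf P}\{x'+W_\tau\in K\ \mbox{ for }\tau\le T\}=c\,\Psi(x').
\end{equation}

\subsection{Convex cones with an axis}

\begin{lem}\label{L2}
If $K$ is convex and has an axis, then {\rm(\ref{point})} holds with $\gamma=\lD(K_\nu)$ for every $A\in\mathfrak A_\nu$.
\end{lem}

\begin{proof}
Let $G$ be the compact group of orthogonal symmetries of $K$. The $G$-average of a point of $K$ lies in $K$ and on the axis, so we may assume that $e_m\in K$. The $G$-average of any vector $(\hat x,0)$ is zero.

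Since $\nu^2A_{mm}\le\nu$, the matrix $A'-\nu^2A_{mm}\,{\rm diag}(1,\dots,1,0)$ is nonnegative. Put $\tau(h)=2\int_{t-h}^tA_{mm}(s)\,ds$. Then, in law,
$$x'+X'_h=\big(\nu\widehat W_{\tau(h)}+Z_h,\ x_m+W^m_{\tau(h)}\big),$$
where $\widehat W$ and $W^m$ are standard Brownian motions in $\R^{m-1}$ and $\R$, and $\widehat W$ is independent of the pair $(Z,W^m)$.

Fix times $h_1,\dots,h_N\in(0,R^2]$ and numbers $y_1,\dots,y_N$. The function
$$\Phi(z_1,\dots,z_N)={\bf P}\{(\nu\widehat W_{\tau(h_i)}+z_i,\,y_i)\in K,\ i=1,\dots,N\}$$
is log-concave and invariant under the diagonal action of $G$. The origin lies in the convex hull of each orbit, and hence $\Phi\le\Phi(0)$. This is Anderson's inequality \cite{An} in the form of Mudholkar \cite{Mu}. Conditioning on $(Z,W^m)$, we obtain
$${\bf P}\{x'+X'_{h_i}\in K\ \ \forall i\}\le{\bf P}\{x_me_m+W_{\tau(h_i)}\in K_\nu\ \ \forall i\},\qquad W=(\widehat W,W^m).$$

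Let the times $h_i$ increase to a dense set. We have $\tau(R^2)\ge2\nu R^2$ and, by convexity, $\overline{K_\nu}+(2r-x_m)e_m\subset K_\nu$ for $|x'|\le r$. Therefore
$$P^+(t;r,R)\le{\bf P}\{2re_m+W_\tau\in K_\nu\ \mbox{ for }\tau\le2\nu R^2\}.$$
Brownian scaling and (\ref{DB}) for $K_\nu$ complete the proof.
\end{proof}

\begin{Rem}
Let $K\subset\{x_m>0\}$ be any cone, convex or not, whose section by $\{x_m=1\}$ has finite measure. Let $K^*$ be the circular cone with axis $e_m$ and section of the same measure. The rearrangement inequality of \cite{BLL} bounds $\Phi$ by the value $\Phi(0)$ for $K^*$. So the same proof gives {\rm(\ref{point})} with $\gamma=\lD((K^*)_\nu)$.
\end{Rem}

\subsection{Non-degenerate cones}

Let ${\cal H}$ be the completion of ${\cal C}_0^\infty(K)$ in the norm $\|v\|_{\cal H}^2=\int_K(|Dv|^2+|y|^2v^2)\,dy$. For a constant matrix $B>0$ and $v\in{\cal H}$ put
\begin{gather*}
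Q_B(v)=\int_K\big(BDv\cdot Dv+(B^{-1}y\cdot y)\,v^2\big)\,dy,\\
{\cal M}_B(v)=\int_K\big(Dv\otimes Dv-(B^{-1}y\otimes B^{-1}y)\,v^2\big)\,dy .
\end{gather*}
The form $Q_B$ has discrete spectrum in $L_2(K)$, and its first eigenvalue $E_B$ is simple. Let $\psi_B>0$ be the normalized eigenfunction. A direct computation gives $\psi_I=c\,\Psi e^{-|y|^2/2}$ and, after a linear change of variables,
$$E_B=2\lD(B^{-1/2}K)+m .$$
By perturbation theory for forms with a common domain \cite[Ch.~VII, \S4]{Ka}, $E_B$ and $\psi_B\in{\cal H}$ depend smoothly on $B$, and the gradient of $E_B$ is $M_B={\cal M}_B(\psi_B)$. Thus $K$ is non-degenerate exactly when $\det M_I\ne0$. Since $E_{sI}$ does not depend on $s$, we have $\tr M_I=0$.

\begin{lem}\label{L3}
Convex cones and plane angles, other than a half-space, are non-degenerate.
\end{lem}

\begin{proof}
Stretching a plane angle of opening $\theta\ne\pi$ along its bisector changes the opening at a nonzero rate. So $M_I$ is a nonzero symmetric traceless $2\times2$ matrix, and it is invertible.

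Let $K$ be convex. By (\ref{DB}) and Pr\'ekopa's theorem, $\Psi$ is log-concave. The Brascamp--Lieb inequality \cite{BL} then shows that the probability density $\psi_I^2=c^2\Psi^2e^{-|y|^2}$ has variance at most $\frac12$ in every direction. Let $\xi$ be a unit vector orthogonal to the barycenter of this density. Integration by parts gives
$$M_I\xi\cdot\xi=\int_K\big(D_\xi\psi_I+(y\cdot\xi)\psi_I\big)^2dy+1-2\int_K(y\cdot\xi)^2\psi_I^2\,dy
\ge c^2\int_K(D_\xi\Psi)^2e^{-|y|^2}dy .$$
If $D_\xi\Psi\equiv0$, then $K$ is invariant under translations along $\xi$. In that case $K$ coincides with its tangent cone at $\xi\in\partial\omega$, which is a half-space. Hence $M_I$ is positive definite on a hyperplane. As its trace is zero, it has $m-1$ positive eigenvalues and one negative eigenvalue.
\end{proof}

\begin{lem}\label{L4}
If $K$ is non-degenerate and $\nu$ is close enough to $1$, then {\rm(\ref{point})} holds with $\gamma=\lambda_\nu$ for every $A\in\mathfrak A_\nu$.
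\end{lem}

\begin{proof}
For $\nu=1$ use (\ref{DB}). Let $\varkappa=\nu^{-1}-\nu>0$ be small; the constants in this proof do not depend on it. Let $B$ be a minimizer in the definition of $\lambda_\nu$. Then $B$ is close to $I$, so the eigenvalues of $M_B$ are at least $c$ in modulus.

Let $\Pi$ be the negative spectral projection of $M_B$, and $B_0=\nu I+\varkappa\Pi$. Any matrix $A'$ between $\nu I$ and $\nu^{-1}I$ equals $\nu I+\varkappa S$ with $0\le S\le I$. Computing in an eigenbasis of $M_B$ and using $S^2\le S$, we get
\begin{equation}\label{curv}
\tr M_B(A'-B_0)\ge c\varkappa\tr\big(S(I-\Pi)+(I-S)\Pi\big)\ge c\varkappa|S-\Pi|^2=\frac c\varkappa|A'-B_0|^2 .
\end{equation}
Minimality of $B$ gives $\tr M_B(B_0-B)\ge0$. So (\ref{curv}) with $A'=B$ shows that $B=B_0$.

Put $V=A'-B$; then $|V|\le\sqrt m\,\varkappa$. Write $v\in{\cal H}$ as $a\psi_B+w$ with $w\perp\psi_B$ in $L_2$. The spectral gap of $Q_B$ and (\ref{curv}) yield, for small $\varkappa$,
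\begin{multline}\label{form}
Q_B(v)+\tr V{\cal M}_B(v)-E_B\|v\|_{L_2}^2\\
\ge c\|w\|_{\cal H}^2+\frac c\varkappa a^2|V|^2-C|V|\big(|a|\,\|w\|_{\cal H}+\|w\|_{\cal H}^2\big)\ge0 .
\end{multline}

Now we use a Gaussian energy in self-similar variables, as in \cite{EK}. Let $|x'|\le r$, and let $u(\cdot\,;h)$ be the density of $x'+X'_h$ killed on leaving $K\cap\{|z|<N\}$. It solves $\partial_hu=A'_{ij}(t-h)D_iD_ju$ with zero boundary values, and it is dominated by the free Gaussian density. Put
$${\cal E}(h)=\int u^2(z;h)\exp\Big(\frac{B^{-1}z\cdot z}{4h}\Big)dz,\qquad v(y)=u(2\sqrt h\,y;h)\,e^{B^{-1}y\cdot y/2}.$$
For $\nu$ close to $1$ the domination gives ${\cal E}(r^2)\le Cr^{-m}$. Integration by parts and (\ref{form}) give, for almost all $h$,
$$h{\cal E}'(h)=-\tfrac12(2\sqrt h)^m\big(Q_B(v)+\tr(A'(t-h)-B){\cal M}_B(v)\big)\le-\big(\lambda_\nu+\tfrac m2\big){\cal E}(h).$$
By the Cauchy--Schwarz inequality,
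$$\int u(z;R^2)\,dz\le CR^{m/2}{\cal E}(R^2)^{1/2}\le C(r/R)^{\lambda_\nu}.$$
It remains to let $N\to\infty$.
\end{proof}

\subsection{Re-entrant angles}\label{S23}

Let $m=2$ and $\pi<\theta<2\pi$. Choose a linear map $U$ with $UK=\R^2\setminus F$, where $F=\{y_1\le0,\ y_2\le0\}$. The matrix $\widetilde A=2UA'U^T$ lies between $\nu_1I$ and $\nu_1^{-1}I$, where $\nu_1=c(\theta)\nu$. Put
$$\Sigma(s,t)=\int_s^t\widetilde A(\tau)\,d\tau .$$
The process $Y_h=UX'_h$ has covariance $\Sigma_h=\Sigma(t-h,t)$.

\begin{lem}\label{L5}
Let $L\ge2^{12}$ be an integer and $\rho=\frac12+2L^{-1/4}\le\frac34$. Suppose that $r^2\le h_0<\dots<h_{2N}\le R^2$ and
\begin{equation}\label{chain}
\Sigma_{h_{2k-1}}\ge L\,\Sigma_{h_{2k-2}},\qquad\tr\Sigma_{h_{2k}}\ge L\tr\Sigma_{h_{2k-1}},\qquad k=1,\dots,N.
\end{equation}
Then $P^+(t;r,R)\le C\rho^N$. Consequently, {\rm(\ref{point})} holds with
\begin{equation}\label{gamma}
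\gamma=\gamma_L=\frac{\log(1/\rho)}{\log(2L/\nu_1)}.
\end{equation}
\end{lem}

\begin{proof}
Put $\varepsilon=L^{-1/4}$. Let $\Omega_k$ be the event that $Y$ avoids $F$ during $[h_{2k-1},h_{2k}]$. On this interval the variance of one coordinate of $Y$ grows at least $L$ times. By the arcsine law, that coordinate has no zero there with probability at most $\frac2\pi\arcsin L^{-1/2}\le\varepsilon^2$. The coordinate axes lie in $F\cup(-F)$, and $-Y$ has the same law as $Y$. Hence
$${\bf P}(\Omega_k)\le\tfrac12(1+\varepsilon^2).$$

Let $H_j$ be the $L_2$-space of the law of $Y_{h_j}$, and let $\bar g$ be the mean of $g\in H_j$. Define contractions ${\cal T}_k:H_{2k}\to H_{2k-1}$ and ${\cal S}_k:H_{2k-1}\to H_{2k-2}$ by
$${\cal T}_kg={\bf E}\big(g(Y_{h_{2k}}){\bf 1}_{\Omega_k}\,|\,Y_{h_{2k-1}}\big),\qquad
{\cal S}_kg={\bf E}\big(g(Y_{h_{2k-1}})\,|\,Y_{h_{2k-2}}\big).$$
The operator ${\cal S}_k$ preserves the mean. By (\ref{chain}), $Y_{h_{2k-1}}$ is in law a sum of $L$ independent copies of $Y_{h_{2k-2}}$ and an independent remainder. Centered functions of different copies are orthogonal, so Bessel's inequality gives (cf.~\cite{DKS})
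$$\|{\cal S}_kg-\bar g\|\le\varepsilon^2\|g\|.$$

Introduce the norm $[g]=\max\{|\bar g|,\ \varepsilon^{-1}\|g-\bar g\|\}$. For $g_1={\cal S}_k{\cal T}_kg$ we have
$$|\bar g_1|\le{\bf P}(\Omega_k)|\bar g|+\|g-\bar g\|\le\rho[g],\qquad
\varepsilon^{-1}\|g_1-\bar g_1\|\le\varepsilon\|g\|\le2\varepsilon[g].$$
Thus $[g_1]\le\rho[g]$, and $g_*={\cal S}_1{\cal T}_1\cdots{\cal S}_N{\cal T}_N1$ satisfies $\|g_*\|\le2\rho^N$. By the Markov property, the probability of survival from a point $x'$ with $|x'|\le r$ is at most
$${\bf E}\,g_*(Ux'+Y_{h_0})\le\|g_*\|\exp\big(\tfrac12\Sigma_{h_0}^{-1}Ux'\cdot Ux'\big)\le C\rho^N .$$

To prove the last claim, note that $\frac12\nu_1^2(\tr\Sigma_h)I\le\Sigma_h\le(\tr\Sigma_h)I$. So (\ref{chain}) holds if $h_0=r^2$ and the trace is multiplied alternately by $2L\nu_1^{-2}$ and by $L$. Then $h_{2N}\le\nu_1^{-2}(2L/\nu_1)^{2N}r^2$, and we take the largest $N$ for which this bound is at most $R^2$.
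\end{proof}

The exponent $\gamma_L$ tends to zero with $\nu$. However, the times $t$ at which only short chains (\ref{chain}) exist form a small set.

\begin{lem}\label{L6}
Let $0<\delta<1$ and $2^{14}(3/4)^{q/2}<\delta$. Then $2(1-\delta)/q$ is a $q$-exponent of $P^\pm$ for every $\nu$ and every $A\in\mathfrak A_\nu$.
\end{lem}

\begin{proof}
Put $L=2^{13}$, $b=2L=4^7$ and $z=(3/4)^{q/2}$, so that $zb<\delta$. Let $N(t;h,H)$ be the largest $N$ for which there are $h\le h_0<\dots<h_N\le H$ with
$$\Sigma(t-h_j,t)\ge L\,\Sigma(t-h_{j-1},t),\qquad j=1,\dots,N.$$
This function is upper semicontinuous in $t$. By Lemma \ref{L5},
\begin{equation}\label{PN}
P^+(t;r,R)^q\le Cz^{N(t;r^2,R^2)}.
\end{equation}

{\it Step 1}. We show that for every interval $J$ of length $H\ge h$
\begin{equation}\label{step1}
\int_Jz^{N(t;h,H)}dt\le C\,h^{1-\delta}H^\delta .
\end{equation}
Write $\Delta(J)=\det\Sigma(s,s_0)$ for $J=(s,s_0]$. We split $J$ into {\it children} $J_i=(s_{i+1},s_i]$, $i\ge0$, where the points $s_i\downarrow s$ are defined by
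$$\det\Sigma(s,s_i)=(1-L^{-1})^i\Delta(J).$$
The eigenvalues of $\Sigma(s,s_{i+1})$ relative to $\Sigma(s,s_i)$ are at most $1$, and their product is $1-L^{-1}$. So each of them is at least $1-L^{-1}$, which means that $\Sigma(s,s_{i+1})\ge(L-1)\Sigma(s_{i+1},s_i)$. It follows that
\begin{equation}\label{child}
\Sigma(s,t)\ge L\,\Sigma(s_{i+1},t)\qquad\mbox{for}\quad t\in J_i .
\end{equation}
Moreover,
$$\sum_i\Delta(J_i)^{\delta/2}\le\sum_i(1-L^{-1})^{i\delta/2}\Delta(J)^{\delta/2}\le\frac b\delta\,\Delta(J)^{\delta/2}.$$

Repeat the splitting, and denote by ${\cal J}_j$ the $j$-th generation. If $N(t;h,H)<j$, then by (\ref{child}) the point $t$ is within distance $h$ of the left end of its interval in ${\cal J}_j$. Every interval $J'$ satisfies $\nu_1|J'|\le\Delta(J')^{1/2}\le|J'|/\nu_1$. Hence the measure of the set of such $t$ is at most
$$\sum_{J'\in{\cal J}_j}\min\{h,|J'|\}\le Ch^{1-\delta}\sum_{J'\in{\cal J}_j}\Delta(J')^{\delta/2}\le C(b/\delta)^jh^{1-\delta}H^\delta .$$
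Multiplying by $z^{j-1}$ and summing over $j\ge1$, we get (\ref{step1}).\medskip

{\it Step 2}. Put $\overline A_l(t)=b^{-l}\Sigma(t-b^l,t)$. Let $Z_l$ be the set of $t$ where the inequality $\overline A_{l-1}(t)\le2\overline A_l(t)$ fails. Given $J$ and $l$ with $b^l\le|J|$, let ${\cal F}_l$ be the family of intervals $(ib^l,(i+1)b^l]$, $i\in\mathbb Z$, which meet $Z_l\cap J$.

On $Z_l$ we have $|\overline A_l-\overline A_{l-1}|\ge\nu_1$, and this difference has Lipschitz constant $Cb^{-l}$. Therefore
\begin{equation}\label{pack}
\sum_{b^l\le|J|}\ \sum_{J'\in{\cal F}_l}|J'|\le C\sum_{b^l\le|J|}\int_{3J}|\overline A_l-\overline A_{l-1}|^2dt\le C|J| .
\end{equation}
The last inequality is Plancherel's theorem applied to $\widetilde A{\bf 1}_{5J}$. Indeed, the Fourier multiplier of the $l$-th difference is $O(\min\{|b^l\tau|,|b^l\tau|^{-1}\})$.\medskip

{\it Step 3}. Put $g_{k,d}(t)=z^{N(t;b^{k-d},b^k)}$. If $t\notin Z_k$ and $d\ge1$, then any chain in $[b^{k-d},b^{k-1}]$ can be continued by $b^k$. So $g_{k,d}(t)\le b^{-1}g_{k-1,d-1}(t)$. We iterate this until the first $l$ with $t\in Z_l$ and obtain
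$$\sup_{b^k\le|J|}g_{k,d}\le b^{-d}+\sum_{j=0}^{d-1}b^{-j}\sum_{b^l\le|J|}g_{l,d-j}{\bf 1}_{Z_l}.$$
Apply (\ref{step1}) on each interval of ${\cal F}_l$, and then (\ref{pack}):
$$\int_J\sup_{b^k\le|J|}g_{k,d}\,dt\le C|J|\sum_{j=0}^db^{-j-(d-j)(1-\delta)}\le C|J|\,b^{-d(1-\delta)}.$$
For $d\ge7$, every interval $[4^{k-d},4^k]$ contains some $[b^{k'-d'},b^{k'}]$ with $d'=\lfloor d/7\rfloor-1$. By (\ref{PN}), the left-hand side of (\ref{qexp}) is therefore at most $C4^{-d(1-\delta)}$.
\end{proof}

\section{Green's function and the weighted estimates}\label{S3}

Let $\Gamma$ be the Green function of (\ref{D}), and $\widehat\Gamma$ the one for $A(-t)$. By \cite[Sect.~3.2]{KN},
\begin{equation}\label{Gauss}
0\le\Gamma(x,y;t,s)=\widehat\Gamma(y,x;-s,-t)\le C(t-s)^{-\frac n2}\exp\Big(-\frac{\sigma|x-y|^2}{t-s}\Big).
\end{equation}
It\^o's formula, applied to $\cG f$ with $f\in{\cal C}_0^\infty$, shows that $\Gamma(x,\cdot\,;t,t-h)$ is the density of $x+X_h$ killed on leaving $\cK$; see also \cite{KLS3}.

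\begin{lem}\label{L7}
If $t-s\ge3R^2$, then
$$\Gamma(x,y;t,s)\le CR^{-n}P^+(t;|x'|,R)\,P^-(s;|y'|,R).$$
\end{lem}

\begin{proof}
Apply the Chapman--Kolmogorov identity at the times $t-R^2$ and $s+R^2$. The middle factor is at most $CR^{-n}$ by (\ref{Gauss}). The integral of the first factor is at most $P^+(t;|x'|,R)$. By the identity in (\ref{Gauss}), the integral of the last factor is at most $P^-(s;|y'|,R)$.
\end{proof}

Put $\cK_k=\{x\in\cK:2^{k-1}<|x'|\le2^k\}$. The usual interpolation inequality for the gradient holds in $\cK_0$. It follows from Sobolev's integral representation, so it is valid for $L_q(\R)$-valued functions too. Dilation and summation over $k$ give
\begin{equation}\label{grad}
\|Du\|_{\mu-1}\le\varepsilon\|D(Du)\|_\mu+C(\varepsilon)\|u\|_{\mu-2}.
\end{equation}
Cutting off first in $|x'|$ and then in $(x'';t)$, we see that functions with bounded support separated from the edge are dense in $\WW_\mu$.

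Denote by $\mathfrak G(\cL)$ the set of $\mu$ for which $\cG:\LL_\mu\to\LL_{\mu-2}$ is bounded.

\begin{lem}\label{L8}
The set of weights admissible for $\cL$ is open. It contains $\mathfrak G(\cL)$, which is an interval containing $\mu_0$.
\end{lem}

\begin{proof}
Put $\beta=\mu-\mu_0$ and $\cL_\beta=|x'|^\beta\cL|x'|^{-\beta}$. By (\ref{grad}), multiplication by $|x'|^\beta$ is an isomorphism of $\WW_\mu$ onto $\WW_{\mu_0}$. So $\mu$ is admissible if and only if $\cL_\beta:\WW_{\mu_0}\to\LL_{\mu_0}$ is invertible. The coefficients of $\cL_\beta-\cL$ are polynomial in $\beta$, and
$$|(\cL_\beta-\cL)v|\le C\big(|x'|^{-1}|Dv|+|x'|^{-2}|v|\big).$$
Hence $\cL_\beta$ is norm continuous in $\beta$, which proves openness. Admissibility of $\mu_0$ and (\ref{grad}) also give, locally uniformly in $\beta$,
\begin{equation}\label{apr}
\|v\|_{\WW_{\mu_0}}\le C\big(\|\cL_\beta v\|_{\mu_0}+\|v\|_{\mu_0-2}\big).
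\end{equation}

We have $\mu_0\in\mathfrak G(\cL)$ by Proposition \ref{KNprop}. Let $\mu_1\in\mathfrak G(\cL)$ and $\mu=(1-s)\mu_0+s\mu_1$ with $0\le s\le1$. For $f\ge0$, H\"older's inequality gives
$$\cG f\le\big(\cG(|x'|^{\mu-\mu_0}f)\big)^{1-s}\big(\cG(|x'|^{\mu-\mu_1}f)\big)^s .$$
So $\mu\in\mathfrak G(\cL)$, with a bound uniform in $s$.

If $u\in\WW_\mu$ has bounded support separated from the edge, then $u\in\WW_{\mu_0}$, and so $u=\cG\cL u$. By density, $\|u\|_{\mu-2}\le C\|\cL u\|_\mu$ on all of $\WW_\mu$. Thus the last term in (\ref{apr}) can be dropped for $\beta$ between $0$ and $\mu_1-\mu_0$. The method of continuity shows that $\mu_1$ is admissible.
\end{proof}

\begin{sats}\label{T3}
Let $\lambda^+$ be a $q$-exponent of $P^+$, and $\lambda^-$ a $q'$-exponent of $P^-$. Then every $\mu$ with
$$2-\frac mp-\lambda^+<\mu<m-\frac mp+\lambda^-$$
is admissible.
\end{sats}

\begin{proof}
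Choose $\varepsilon\in(0,1)$ so that the inequalities remain true for $\lambda_1^\pm=(1-\varepsilon)\lambda^\pm$. By Lemma \ref{L8} it suffices to prove that the kernel $|x'|^{\mu-2}\Gamma\,|y'|^{-\mu}$ defines a bounded operator in $\LL$.

Put $a^\pm_{k,d}(t)=\big(2^{d\lambda^\pm}P^\pm(t;2^{k-d},2^k)\big)^{1-\varepsilon}$ for $d\ge0$, and $a^\pm_{k,d}=1$ for $d<0$. Suppose that $4^{k+1}\le t-s<4^{k+2}$, $x\in\cK_{k-d}$ and $y\in\cK_{k-l}$. Taking a geometric mean of Lemma \ref{L7} and (\ref{Gauss}), we bound our kernel by
$$C\,2^{-d_+\lambda_1^+-l_+\lambda_1^-}\,S_{k,d,l}(x,y)\,T_{k,d,l}(t,s),$$
where
\begin{gather*}
S_{k,d,l}={\bf 1}_{\cK_{k-d}}(x){\bf 1}_{\cK_{k-l}}(y)\,\frac{|x'|^{\mu-2}}{|y'|^{\mu}}\,2^{-k(n-2)}\exp(-\sigma4^{-k}|x-y|^2),\\
T_{k,d,l}=4^{-k}a^+_{k,d}(t)\,a^-_{k,l}(s)\,{\bf 1}_{\{|t-s|<4^{k+2}\}}.
\end{gather*}

By dilation, the norm of $S_{k,d,l}$ in $L_p(\cK)$ does not depend on $k$. By Schur's test it is at most
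$$s_{d,l}=C\,2^{d(2-\mu)-d_+m/p}\;2^{l\mu-l_+m/p'}\,E_{d,l}.$$
Here $E_{d,l}=1$ if $|d-l|\le1$, and $E_{d,l}=\exp(-c\,4^{-\min\{d,l\}})$ otherwise.

By (\ref{qexp}), Lemma \ref{LA} applies with $q_1=q/(1-\varepsilon)$ and $q_2=q'/(1-\varepsilon)$. So the map $(g_k)\mapsto(T_{k,d,l}g_k)$ is bounded in $L_q(\R;\ell_p)$, uniformly in $d$ and $l$. In particular, each $T_{k,d,l}$ is uniformly bounded in $L_q(\R)$.

For fixed $d,l$, different values of $k$ correspond to disjoint sets both in $x$ and in $y$. Minkowski's inequality now shows that the kernel $\sum_kS_{k,d,l}T_{k,d,l}$ has norm at most $Cs_{d,l}$, both in $L_{p,q}$ and in $\widetilde L_{p,q}$.

It remains to check that
$$\sum_{d,l\in\mathbb Z}2^{-d_+\lambda_1^+-l_+\lambda_1^-}s_{d,l}<\infty .$$
The part with $d,l\ge0$ converges by the assumption on $\mu$. Now let $\min\{d,l\}=-j<0$. The terms with $|d-l|\le1$ contribute $O(4^{-j})$. By the same assumption, the other terms contribute $O(2^{Cj}\exp(-c4^j))$. Both bounds are summable in $j$.
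\end{proof}

\section{Necessary conditions}\label{S4}

\begin{lem}\label{L9}
Let $A=B\oplus I_{n-m}$ be constant, and $\lambda=\lD(B^{-1/2}K)$. Then every admissible $\mu$ satisfies $2-\frac mp-\lambda<\mu<m-\frac mp+\lambda$.
\end{lem}

\begin{proof}
After a linear change of $x'$ we may assume that $B=I$. Let ${\sf K}$ be the Macdonald function of order $\lambda+\frac m2-1$, and let $0\ne g\in{\cal C}_0^\infty(\R^{n-m}\times(1,2))$. Put
$$w(x;t)=|x'|^{1-\frac m2}\,\Psi\Big(\frac{x'}{|x'|}\Big)\int g(\xi,\tau)\,{\sf K}\big(|x'|\sqrt{i\tau+|\xi|^2}\big)e^{i(\xi\cdot x''+\tau t)}\,d\xi\,d\tau .$$
This is a nonzero solution of the heat equation vanishing on the lateral boundary. It decays exponentially in $|x'|$ and rapidly in $(x'';t)$. Near the edge it is $O(|x'|^{2-m-\lambda})$, and each radial derivative costs at most one power of $|x'|$. Also $\Psi|_\omega\in W^2_s(\omega)$ for all $s<\infty$.

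If $\mu>m-\frac mp+\lambda$, then $w\in\WW_\mu$, so $\cL$ is not injective.

If $\mu<2-\frac mp-\lambda$, then $w(x;-t)$ belongs to the dual space of $\LL_\mu$. By Green's formula it annihilates $\cL u$ when $u$ has bounded support separated from the edge. By density it annihilates the whole range, so $\cL$ is not surjective.

The end-points are excluded because the set of admissible weights is open.
\end{proof}

\begin{lem}\label{L10}
We have $\mathfrak M_\nu=\bigcap_{A\in\mathfrak A_\nu}\mathfrak G(\cL)$. In particular, $\mathfrak M_\nu$ is an interval containing $\mu_0$.
\end{lem}

\begin{proof}
One inclusion is contained in Lemma \ref{L8}. Conversely, let $\mu\in\mathfrak M_\nu$ and $A\in\mathfrak A_\nu$. For $0\le s\le1$ let $\cL^s$ be the operator with the matrix $(1-s)I+sA\in\mathfrak A_\nu$. Its inverses for the weights $\mu$ and $\mu_0$ are continuous in $s$, and hence uniformly bounded.

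For $s=0$ these two inverses agree on $\LL_\mu\cap\LL_{\mu_0}$, by Lemma \ref{L9} and Proposition \ref{KNprop}. If they agree for some $s$, then the two Neumann series for $(\cL^{s'})^{-1}$ agree term by term whenever $|s'-s|\le c$. After finitely many steps we reach $s=1$. Thus $\|\cG f\|_{\mu-2}\le C\|f\|_\mu$ on $\LL_\mu\cap\LL_{\mu_0}$. Monotone convergence extends this to $\LL_\mu$.
\end{proof}

\begin{lem}\label{L11}
Let $m=2$, $\pi<\theta<2\pi$ and $\varepsilon>0$. Put $\gamma=(1+\varepsilon)/\log_2(1/\nu)$. If $\nu<\nu(\varepsilon,\theta)$, then there is $A\in\mathfrak A_\nu$ such that $\lambda_c^\pm\le\gamma$ and every $\mu\in\mathfrak G(\cL)$ satisfies
$$-\frac2q-\gamma\le\mu-\mu_0\le\frac2{q'}+\gamma .$$
\end{lem}

\begin{proof}
Take $U$ as in Section \ref{S23}, multiplied by a scalar so that $\|U^{-1}\|^2=2/\nu$. Put $\eta=\|U\|^2\|U^{-1}\|^2\nu^2=C(\theta)\nu^2$. Fix a small $\alpha>0$ and put $T=\alpha^3/\eta$. For small $\nu$ we have $T\ge4\alpha^{-4}$.

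Let $t_{-1}=0$ and $t_k=1+T+\dots+T^k$. On the $k$-th layer $t_{k-1}\le|t|<t_k$ define $A=A'\oplus I_{n-2}$ by
$$2UA'U^T={\rm diag}(1,\eta)\ \mbox{ for even }k,\qquad2UA'U^T={\rm diag}(\eta,1)\ \mbox{ for odd }k .$$
Then $A\in\mathfrak A_\nu$. In each layer the two coordinates of $y=Ux'$ move independently. We call them {\it fast} and {\it slow} according to their rates $1$ and $\eta$. With these names taken from the $k$-th layer, put
$$G_k=\{\alpha T^{k/2}\le y_{\rm fast}\le\alpha^{-1}T^{k/2},\ \ |y_{\rm slow}|\le\alpha T^{k/2}\}.$$

The process runs backward in time. Suppose that at time $-t_{k-1}$ it is in $G_{k-1}$. The coordinate that was fast now becomes slow. By Kolmogorov's inequality, with probability at least $1-\eta T/\alpha^2=1-\alpha$ it moves by less than $\alpha T^{(k-1)/2}$ during the $k$-th layer. In that case it stays positive, so the process survives, and it ends below $2\alpha^{-1}T^{(k-1)/2}\le\alpha T^{k/2}$. Hence the process survives and is in $G_k$ at time $-t_k$ with probability at least
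$$\rho_\alpha=(1-\alpha)\,{\bf P}\{2\alpha\le{\cal N}\le\alpha^{-1}-\alpha\},$$
where ${\cal N}$ is a standard normal variable. We have $\rho_\alpha\to\frac12$ as $\alpha\to0$, and $\log T=2\log(1/\nu)+O(1)$ for fixed $\alpha$. Choosing first $\alpha$ and then $\nu$ small, we get $\rho_\alpha\ge T^{-\gamma/2}$.

Let $R=T^{N/2}$, so that $R^2\le t_N\le2R^2$. Let $D$ be a closed disc in the open positive quadrant. Denote by $f$ and $g$ the indicators of the sets
\begin{gather*}
\{x\in\cK:\ \alpha R/2\le|Ux'|\le2R/\alpha,\ |x''|\le2R\}\times(-t_N-R^2,-t_N),\\
\{x:\ Ux'\in D,\ |x''|\le R\}\times(0,1).
\end{gather*}
Start the process in the second set. With probability at least $c$ it survives and is in $G_0$ at time $-t_0$. So with probability at least $c\rho_\alpha^N\ge cR^{-\gamma}$ it survives and is in $G_N$ at time $-t_N$. During the next $R^2$ units of time its $y$-component moves by less than $\alpha R/2$ with probability at least $c$. At each of these times the independent $x''$-component has modulus at most $2R$ with probability at least $c$. Thus, with $c$ independent of $N$,
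\begin{equation}\label{low}
\cG f\ge cR^{2-\gamma}g .
\end{equation}

Let $\mu\in\mathfrak G(\cL)$. Pairing (\ref{low}) with $g$ and using H\"older's inequality, we get
$$cR^{n-\gamma}\le\langle\cG f,g\rangle\le CR^{n-2}R^{\mu+\frac2p+\frac2q}.$$
Since $A$ is even, (\ref{Gauss}) gives $\langle\cG f,g\rangle=\langle\cG\check g,\check f\rangle$, where $\check f(x;t)=f(x;-t)$. Therefore also
$$cR^{n-\gamma}\le CR^{n-2}R^{2-\mu+\frac2{p'}+\frac2{q'}}.$$
Letting $N\to\infty$, we obtain both bounds for $\mu$.

Finally, $u=R^{-2}\cG f$ satisfies $0\le u\le1$ and solves the homogeneous problem for $t>-R^2$. So (\ref{low}) gives $\lambda_c^+\le\gamma$. As $A$ is even, $\lambda_c^-=\lambda_c^+$.
\end{proof}

\begin{Rem}
For piecewise constant $A$ with finitely many layers, $\lambda_c^\pm$ equals the least of the exponents of the layers \cite[Theorem 2]{KN}. Remark 3 in \cite{KN} asks whether this persists for infinitely many layers. The answer is negative: in Lemma \ref{L11} every layer has exponent greater than $\frac12$, while $\lambda_c^\pm$ is arbitrarily small.
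\end{Rem}

\section{Proofs of the main theorems}\label{S5}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{L9}, $\mathfrak M_\nu$ is contained in (\ref{int}) for every cone.

{\bf 1}. For $B={\rm diag}(\nu,\dots,\nu,\nu^{-1})$ we have $B^{-1/2}K=K_\nu$, so $\lD(K_\nu)\ge\lambda_\nu$. By Lemmas \ref{L2}, \ref{L1} and Theorem \ref{T3}, $\mathfrak M_\nu$ contains the interval (\ref{int}) with $\lD(K_\nu)$ in place of $\lambda_\nu$. Hence $\lD(K_\nu)=\lambda_\nu$, and the statement follows.

{\bf 2}. We argue in the same way, with Lemma \ref{L4} in place of Lemma \ref{L2}. The claim on non-degeneracy is Lemma \ref{L3}.

In both cases $\lambda_c^\pm\ge\lambda_\nu$ by Lemma \ref{L1}. Equality holds for the minimizing constant matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The set $\mathfrak M_\nu$ is an interval by Lemma \ref{L10}. By Theorem \ref{T3} and Lemma \ref{L5}, we have $\lambda_*^\pm\ge\lambda$ whenever $\lambda$ is a $q^\pm$-exponent of $P^\pm$ for all $A\in\mathfrak A_\nu$. Below we omit the sign $\pm$.

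{\bf 1}. Since $(3/4)^{73/2}<2^{-15}$, Lemma \ref{L6} with $\delta=\frac12$ gives the $q$-exponent $1/q$ for $q\ge73$. For $q<73$ the number $1/73$ remains a $q$-exponent.

{\bf 3}. The lower bound follows from Lemmas \ref{L5} and \ref{L1}: in (\ref{gamma}) let $\nu\to0$ and then $L\to\infty$. The upper bound is Lemma \ref{L11}.

{\bf 2}. Statement {\bf 1} and (\ref{gamma}) with $L=2^{12}$ give $\lambda_*\ge\ell/C(\theta)$. Lemmas \ref{L10} and \ref{L11} give
$$\lambda_*\le\frac2q+\frac{1+\varepsilon}{\log_2(1/\nu)}\qquad\mbox{for}\quad\nu<\nu(\varepsilon,\theta),$$
and Lemma \ref{L9} gives $\lambda_*<1$ for all $\nu$. This proves $\lambda_*\le C(\theta)\ell$ and the upper half of the asymptotics.

For the lower half, fix $\delta$ and a number $q_0$ satisfying the hypothesis of Lemma \ref{L6}. For $q\ge q_0$ write $P^q=P^{q_0}P^{q-q_0}$ in (\ref{qexp}), and estimate the second factor by Lemma \ref{L5}. We obtain
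$$\lambda_*\ge\frac{2(1-\delta)}q+\Big(1-\frac{q_0}q\Big)\gamma_L .$$
If $\ell\to0$, then $q\to\infty$ and $\nu\to0$. Since $\delta$ and $1/L$ are arbitrarily small, $\liminf\lambda_*/\ell\ge1$.
\end{proof}

Taking $\mu=0$, we obtain estimates of $\partial_tu$ and $D(Du)$ without weight.

\begin{kor}
Let $\cK$ be a dihedral angle of opening $\theta<2\pi$.

{\bf 1}. If $\theta\le\pi$, then $0\in\mathfrak M_\nu$ if and only if $2-\frac2p<\pi/\theta_\nu$. This holds for all $p$ exactly when $\tan\frac\theta2\le\nu$.

{\bf 2}. If $1<p=q<146/145$, then $0\in\mathfrak M_\nu$ for all $\theta$ and all $\nu$.
\end{kor}

\section{Appendix}

\begin{lem}\label{LA}
Let $1<p,q<\infty$, $q_1>q$ and $q_2>q'$. Suppose that functions $a_k^\pm\ge0$, $k\in\mathbb Z$, satisfy
$$\int_J\sup_{4^k\le|J|}(a_k^+)^{q_1}dt+\int_J\sup_{4^k\le|J|}(a_k^-)^{q_2}dt\le C_0|J|$$
for all bounded intervals $J$. Put
$$T_kg(t)=4^{-k}a_k^+(t)\int_{|t-s|<4^{k+2}}a_k^-(s)g(s)\,ds .$$
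Then the map $(g_k)\mapsto(T_kg_k)$ is bounded in $L_q(\R;\ell_p)$. Its norm is controlled by $C_0$ and the exponents.
\end{lem}

\begin{proof}
We may assume that only finitely many $g_k$ are nonzero. The adjoint map has the same form, so we may also assume that $p\ge q$. By interpolation it is enough to treat $\ell_q$ and $\ell_\infty$.

Put $r=q_2'<q$. If $|J|=4^k$ and $t\in J$, then H\"older's inequality gives
\begin{equation}\label{Hol}
|T_kg_k(t)|\le Ca_k^+(t)\Big(\frac1{|J|}\int_{33J}|g_k|^r\,ds\Big)^{1/r}.
\end{equation}
Hence $\int_J|T_kg_k|^q\le C\int_{33J}|g_k|^q$. Summation over a partition of $\R$ and over $k$ settles the case $\ell_q$.

For $\ell_\infty$, put $g=\sup_k|g_k|$ and $G=({\sf M}g^r)^{1/r}$, where ${\sf M}$ is the non-centered Hardy--Littlewood maximal operator. Then $\|G\|_{L_q}\le C\|g\|_{L_q}$, and the right-hand side of (\ref{Hol}) is at most $Ca_k^+(t)\inf_JG$.

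Let ${\cal O}_j$ be the family of component intervals of the open set $\{G>2^j\}$. If $2^j<\inf_JG\le2^{j+1}$, then $J$ lies in a member of ${\cal O}_j$. Therefore
$$\sup_k|T_kg_k|^q\le C\sum_j2^{jq}\sum_{J'\in{\cal O}_j}{\bf 1}_{J'}\sup_{4^k\le|J'|}(a_k^+)^q .$$
The integral of the right-hand side is at most $C\sum_j2^{jq}|\{G>2^j\}|\le C\|G\|_{L_q}^q$.
\end{proof}

\end{document}
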